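\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Generation of permanent skyrmions in a miscible two-component
Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A component-dependent obstacle moving through a miscible two-component Bose-Einstein condensate can create a skyrmion, which is a pair of linked vortex rings. In simulations of the uniform system, the rings eventually unlink. Here we show that the link can be made permanent by an obstacle that is invariant under rotation by $\pi/\ell$ combined with exchange of the components. When the intercomponent and intracomponent interactions are close and $\ell$ is large, we prove that moving Gaussian spots with this symmetry can turn the uniform ground state into a skyrmion of winding number $\ell$, which is then conserved for all time without a guiding potential. The criterion for permanence involves only the work and the impulse delivered by the obstacle. For every repulsive miscible mixture, a weaker criterion guarantees that the rings can touch but never unlink. The results are stable against perturbations that respect the symmetry.
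\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional skyrmion is a texture in which a field wraps space around a three-sphere~\cite{Skyrme}. Such textures were predicted in multicomponent Bose-Einstein condensates (BECs)~\cite{Ruo,Khawaja} and have been imprinted in a spin-1 gas~\cite{Lee}. In a miscible binary mixture, a skyrmion consists of linked vortex rings in the two components, and its winding number $W$ is their linking number~\cite{Gudnason}. This number can change whenever the total density vanishes at a point.

Sakaguchi, Jimbo, and Saito~\cite{SJS} found numerically that such skyrmions can be generated hydrodynamically, behind a pair of shifted and tilted obstacle potentials. In the uniform system each skyrmion had $W=1$ and typically survived for about $10^3$ healing times. It was difficult to keep three at once unless a guiding potential was added. Kiran and Saito~\cite{Kiran} later found that overlapped rings in a trap split spontaneously into links, and related the winding number to the azimuthal number of the unstable mode. Their simulations reached $|W|=2$, again with finite lifetimes.

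Stable skyrmions have been found numerically in other settings: with one component localized and the momentum and particle number fixed~\cite{Battye}, in a trapped phase-separating mixture~\cite{Savage}, and with spin-orbit coupling~\cite{Kawakami}. Stationary linked rings have been constructed as critical points of Gross-Pitaevskii (GP) functionals~\cite{Lin}. Vortex links in a single component are known rigorously to appear and reconnect over finite times~\cite{Enciso}. Links can also be protected by non-Abelian vortex charges~\cite{Annala,Kobayashi}, which a binary mixture does not have. To our knowledge, no skyrmion has been shown to be generated in a uniform miscible mixture and to survive indefinitely.

In this paper, we prove that this is possible, with arbitrarily large winding numbers. The protection has three sources. A discrete symmetry forces a pair of rings around the axis to be linked. Conservation of energy and momentum keeps the rings there, as it does for a single-component ring~\cite{Jerrard02,BOS}. Finally, for nearly equal interactions, a crossing of the rings costs more energy than is available.

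Section~\ref{s:sym} introduces the symmetry and derives a selection rule for $W$. Section~\ref{s:main} states the main results. They are proved in Sec.~\ref{s:ring} (persistence of the rings), Sec.~\ref{s:cross} (absence of crossings), and Sec.~\ref{s:obs} (construction of the obstacle). Section~\ref{s:conc} summarizes the results and their limitations.

\section{Skyrmion with rotation-exchange symmetry}
\label{s:sym}

We consider two components with equal masses $M$, equal densities $n_0$ at infinity, and interaction coefficients $g_{11}=g_{22}=g>g_{12}\geq0$. Length, time, and density are measured in units of $\hbar/[2M(g+g_{12})n_0]^{1/2}$, $\hbar/[(g+g_{12})n_0]$, and $n_0$. The GP equations are
\begin{equation}\label{GP}
i\partial_t\psi_{1,2}=\left(-\nabla^2+V_{1,2}+n-1\pm sm\right)\psi_{1,2},
\end{equation}
where $n=(|\psi_1|^2+|\psi_2|^2)/2$, $m=(|\psi_1|^2-|\psi_2|^2)/2$, and
\begin{equation}
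s=\frac{g-g_{12}}{g+g_{12}}\in(0,1].
\end{equation}
We write $\Phi=(u,v)$ with $u=(\psi_1+\psi_2)/2$ and $v=(\psi_1-\psi_2)/2$. Then $n=|\Phi|^2$, $m=2\,{\rm Re}(u^*v)$, and the ground state is $\Phi=(1,0)$. The energy and momentum are
\begin{align}
E&=\int e\,d\bm r,\quad e=|\nabla\Phi|^2+\tfrac12(1-n)^2+\tfrac s2m^2,\\
P&=\int{\rm Im}\left[(u^*-1)\partial_zu+v^*\partial_zv\right]d\bm r .
\end{align}

For $V_j=0$, Eq.~(\ref{GP}) is globally well posed for $\psi_j-1$ in the Sobolev space $H^1$, preserves $H^2$ regularity, and conserves $E$ and $P$. The standard one-component proof~\cite{BS} applies, since the nonlinearity is cubic and $E$ controls the $L^2$ norms of $\nabla\psi_j$ and $1-|\psi_j|^2$. If an obstacle acts on the ground state and is then removed, $E$ and $P$ are the work and the impulse that it has delivered.

In cylindrical coordinates $(r,\theta,z)$, we consider obstacles with
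\begin{equation}\label{Vsym}
V_1(\theta+\pi/\ell)=V_2(\theta),\quad V_2(\theta+\pi/\ell)=V_1(\theta),
\end{equation}
where $\ell$ is a positive integer. By uniqueness, the evolution preserves the class $X_\ell$ of states with $\psi_j-1\in H^1$ and
\begin{equation}\label{sym}
u(\theta+\pi/\ell)=u(\theta),\quad v(\theta+\pi/\ell)=-v(\theta).
\end{equation}

Vortex loops much smaller than the healing length can have arbitrarily small energy. We therefore read the topology from the coarse-grained field $\bar\Phi=(\bar u,\bar v)=K*\Phi$. Here $K\geq0$ is a fixed smooth radial kernel with unit integral, supported in the unit ball. The field $\bar\Phi$ is smooth and tends to $(1,0)$ at infinity. Convergence of $\Phi$ in $H^1$ implies uniform convergence of $\bar\Phi$.

We call a cylindrical shell $D=\{r_-<r<r_+\}$ \emph{admissible} if
\begin{equation}\label{adm}
|\bar u|\geq3/4,\quad|\bar v|\leq1/4
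\end{equation}
on its two walls. The phase of $\bar u$ then changes by $2\pi k_\pm$ along the wall $r=r_\pm$ from $z=-\infty$ to $\infty$, with integers $k_\pm$. Their difference is the net number of rings in $D$ that encircle the axis.

Suppose that $\bar\Phi\neq0$ in $D$. The map $\bar\Phi/|\bar\Phi|$ sends the walls and the far ends of $D$ into the solid torus $|v|\leq|u|/3$ in the three-sphere. The winding number $W$ in $D$ is the signed number of preimages of any regular value outside this torus, and it is invariant under homotopy. It equals the usual skyrmion number if $|\bar v|\leq|\bar u|/3$ and $\bar u\neq0$ everywhere outside $D$. Counting the preimages of a point with $\psi_1=0$ identifies $W$, up to a sign convention, with the linking number of the vortex lines of the two components in $D$. Counting those of a point with $u=0$ gives
\begin{equation}\label{W}
W=\frac1{2\pi}\oint_Zd\arg\bar v,
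\end{equation}
where $Z$ is the oriented zero set of $\bar u$ in $D$. If necessary, a small constant is added to $\bar u$ to make $Z$ a union of smooth closed curves.

The following selection rule is a degree congruence of the Borsuk type.

\begin{lemma}\label{l:rule}
If $\Phi\in X_\ell$, $D$ is admissible, and $\bar\Phi\neq0$ in $D$, then
\begin{equation}
W\equiv\ell\,(k_--k_+)\pmod{2\ell}.
\end{equation}
\end{lemma}

\emph{Proof.} Rotation by $\pi/\ell$ generates a group of order $2\ell$ that acts freely on $Z$ and preserves its orientation. The function $\bar ve^{-i\ell\theta}$ is invariant under this group, so its winding along $Z$ is a multiple of $2\ell$. The remaining contribution to Eq.~(\ref{W}) is $(\ell/2\pi)\oint_Zd\theta$. This is $\ell$ times the signed number of zeros of $\bar u$ in a meridian section of $D$, which is $\pm(k_--k_+)$. \hfill$\square$

Thus a single pair of disjoint rings around the axis always has $|W|\geq\ell$. The obstacle of Ref.~\cite{SJS} satisfies Eq.~(\ref{Vsym}) with $\ell=1$. In that case the two rings may drift in opposite directions and separate across the axis. We will show that for large $\ell$ they cannot leave.

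\section{Permanent skyrmion generated by a moving obstacle}
\label{s:main}

Let $A_{\rm v}$ be the radial unit vortex solving $\nabla^2A+(1-|A|^2)A=0$ in the plane. Let $-\kappa_0^2$ be the bottom of the spectrum of $-\nabla^2+|A_{\rm v}|^2-1$. We have $0<\kappa_0\leq1$, since an attractive potential always binds in two dimensions~\cite{Simon}. We set
\begin{equation}
R=3\ell/\kappa_0,\quad L=\ln R,
\end{equation}
and
\begin{equation}
P_0=2\pi^2R^2,\quad E_0=4\pi^2RL .
\end{equation}
These are the leading-order momentum and energy of a ring of radius $R$. Let $E_{\min}$ be the infimum of $E$ over $X_\ell$ at $P=P_0$. We will see that $E_{\min}=E_0+O(R)$.

\begin{theorem}[No unlinking]\label{t:1}
There is an absolute constant $\ell_0$ with the following property. Let $0<s\leq1$ and $\ell\geq\max(\ell_0,1/s)$, and let $\Phi\in X_\ell$ satisfy
\begin{equation}\label{H1}
|P-P_0|<R^{5/3},\quad E<\tfrac43E_0 .
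\end{equation}
At every time of the evolution with $V_j=0$, there is an admissible shell with $0.6R<r_-<0.7R$, $1.4R<r_+<1.5R$, $k_-=1$, and $k_+=0$. Hence either $\bar\Phi$ has a zero in this shell, or $W$ is an odd multiple of $\ell$.
\end{theorem}

\begin{theorem}[No crossing]\label{t:2}
There are absolute constants $s_0,\delta,c_0>0$ with the following property. Let $0<s\leq s_0$ and $\ell\geq1/s$, and let $\Phi\in X_\ell$ satisfy
\begin{equation}\label{H2}
|P-P_0|<R^{5/3},\quad E<E_{\min}+\delta R .
\end{equation}
At every time of the evolution with $V_j=0$, the shell $R/2<r<3R/2$ is admissible and $|\bar\Phi|\geq c_0$ in it. Its winding number is independent of time and is an odd multiple of $\ell$.
\end{theorem}

Both theorems apply to any symmetric obstacle that delivers the stated work and impulse. To show that such obstacles exist, we use $\ell$ Gaussian spots of a fixed width $w$ for each component,
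\begin{equation}\label{spots}
V_j(\bm r,t)=V_0(t)\sum_{k=1}^{\ell}e^{-|\bm r-\mathcal R^{2k+j}\bm a(t)|^2/w^2},
\end{equation}
where $\mathcal R$ is the rotation by $\pi/\ell$ about the $z$ axis.

\begin{theorem}[Generation]\label{t:3}
Fix any $w>0$.

(i) For $s$ and $\ell$ as in Theorem~\ref{t:2}, there are a smooth path $\bm a(t)$ and a smooth real strength $V_0(t)$, vanishing outside a finite interval $(0,T)$, that turn the uniform ground state into a skyrmion with $W=\ell$ for all $t\geq T$. The same holds for all initial states in $X_\ell$ that are sufficiently close to the ground state in $H^2$.

(ii) For $s$ and $\ell$ as in Theorem~\ref{t:1}, there is an obstacle of the same form with the following property. For a residual (in particular, dense) set of initial states in $X_\ell$ close to the ground state in $H^2$, $W$ is defined and $|W|\geq\ell$ at all $t\geq T$ except for a discrete set of instants.
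\end{theorem}

Since $E$ and $P$ are conserved, Theorems~\ref{t:1} and \ref{t:2} reduce to statements about a single state. Their hypotheses are open in $H^1$, and the bounds that we prove pass to $H^1$ limits. We may therefore assume that $\Phi$ is smooth and equals $(1,0)$ outside a bounded set. Below, $R$ is large, $\ell\geq1/s$, and $C$ denotes constants independent of $s$, $\ell$, and $\Phi$.

\subsection{Persistence of the rings}
\label{s:ring}

We first reduce the problem to the half-plane $x=(r,z)$. With $\langle\cdot\rangle$ the average over $\theta$, define
\begin{equation}
A=\langle u\rangle,\quad\Xi=\Phi-(A,0),\quad B=\langle|\Xi|^2\rangle^{1/2},
\end{equation}
and
\begin{align}
q&=\frac{\ell^2}{r^2}B^2+\frac12(1-|A|^2-B^2)^2,\\
f&=|\nabla A|^2+|\nabla B|^2+q .
\end{align}
By Eq.~(\ref{sym}), all azimuthal numbers in $\Xi$ are nonzero multiples of $\ell$. Let $\Xi'$ be the part of $\Xi$ with azimuthal numbers other than $\pm\ell$. Parseval's identity, the relation $\langle n\rangle=|A|^2+B^2$, and the inequality $|\nabla B|^2\leq\langle|\nabla_x\Xi|^2\rangle$ give
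\begin{equation}\label{avg}
\langle e\rangle\geq f+\frac{3\ell^2}{r^2}\langle|\Xi'|^2\rangle+\frac12\langle(n-\langle n\rangle)^2\rangle .
\end{equation}
In particular, $E\geq2\pi\int fr\,dx$. Treating separately the cases in which $B^2$ is larger or smaller than $(1-|A|^2)/2$, we find
\begin{gather}
f\geq f_0+q/2,\label{split}\\
f_0=|\nabla A|^2+\tfrac1{16}\min(1,\ell^2/r^2)(1-|A|^2)^2 .\nonumber
\end{gather}
Thus $A$ has a Ginzburg-Landau energy whose core size is of order unity at $r\sim R$.

Fix a smooth function $h$ with $h(t)=1/t$ for $t\geq1/4$. For a function $\psi$ on a line parallel to the axis, define
\begin{equation}
N[\psi]=\frac1{2\pi}\int h(|\psi|^2)\,{\rm Im}(\psi^*\partial_z\psi)\,dz .
\end{equation}
This is the integer phase winding if $|\psi|\geq1/2$ on the line. We write $N(r)=N[A(r,\cdot)]$.

\begin{lemma}\label{l:P}
Let $\Phi\in X_\ell$ be Lipschitz and equal to $(1,0)$ outside a bounded set, with $E\leq2E_0$. Then $|N(r)|\leq CE/r$, and
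\begin{equation}\label{PN}
P=4\pi^2\int_0^\infty N(r)\,r\,dr+O(R^{3/2}L).
\end{equation}
\end{lemma}

\emph{Proof.} The exterior derivative of the one-form $h\,{\rm Im}(\psi^*d\psi)$ is bounded and is supported in $|\psi|\leq1/2$. Stokes' theorem on the region $r'>r$ gives $|N(r)|\leq C\int_{r'>r}|\nabla A|^2dx\leq CE/r$.

Next, $2P=\sum_j\int{\rm Im}(\psi_j^*\partial_z\psi_j)\,d\bm r$. Inserting the factor $h$ changes each integrand by at most $C|1-|\psi_j|^2||\partial_z\psi_j|$. Since $\int(1-|\psi_j|^2)^2d\bm r\leq4E/s$, we obtain
\begin{equation}
P=\pi\sum_j\int N[\psi_j]\,d\bm r_\perp+O(E/\sqrt s).
\end{equation}
We now deform $\psi_j$ linearly into $A$ and use Stokes' theorem again. If an interpolated value has modulus at most $1/2$, then $|\psi_j|\leq3/4$ or $|\psi_j-A|\geq1/4$. In either case $|\psi_j-A|\leq C(|1-|\psi_j|^2|+|\Xi|^3)$. The Schwarz inequality then gives
\begin{equation}
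\int\big|N[\psi_j]-N[A]\big|\,d\bm r_\perp\leq\frac{CE}{\sqrt s}+C\sqrt E\,\|\Xi\|_{L^6}^3 .
\end{equation}

To bound the last norm, take a cutoff $\eta(\theta)$ that equals 1 on a sector of angle $\pi/\ell$ and is supported in three such sectors, with $|\nabla\eta|\leq C\ell/r$. Since $\int\ell^2|\Xi|^2r^{-2}d\bm r\leq E$, periodicity gives $\int|\nabla(\eta\Xi)|^2d\bm r\leq CE/\ell$. Applying the Sobolev inequality and summing over the $2\ell$ sectors, we find $\|\Xi\|_{L^6}^6\leq CE^3/\ell^2$. The total error is at most $C(E/\sqrt s+E^2/\ell)\leq CR^{3/2}L$. \hfill$\square$

To locate the vortices of $A$, we use the ball construction of Jerrard and Sandier~\cite{balls} in the form of Proposition 2.1 of Ref.~\cite{SS}. With zero magnetic field and lengths rescaled by $R$, it states the following. Let $R/\varepsilon$ be large, let $\Omega$ be a planar domain, and suppose that
\begin{equation}\label{G}
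G=\int_\Omega\left[|\nabla A|^2+\frac{(1-|A|^2)^2}{2\varepsilon^2}\right]dx\leq(R/\varepsilon)^{1/4}.
\end{equation}
Let $\Omega_\varepsilon$ be the set of points farther than $\varepsilon$ from the complement of $\Omega$. For $\sqrt{\varepsilon R}<\rho<R/2$, the set $\{|A|<1/2\}\cap\Omega_\varepsilon$ is covered by disjoint closed disks of total radius at most $\rho$. If moreover $G<2\Gamma\ln(\rho/\varepsilon)$ with $2\leq\Gamma\leq\sqrt{\rho/\varepsilon}$, then each disk in $\Omega_\varepsilon$ on whose boundary $A$ has degree $d$ contributes at least
\begin{equation}\label{ball}
2\pi|d|\left[\ln\frac{\rho}{\varepsilon\Gamma}-C\right]
\end{equation}
to $G$. We apply this to strips, truncated at values of $|z|$ far beyond which $A=1$.

\begin{lemma}\label{l:ring}
Assume Eq.~(\ref{H1}). There is $r_*\in[0.74R,1.34R]$ such that, outside a set of radii of measure at most $2R/L^2$,
\begin{equation}\label{Nstep}
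N(r)=\begin{cases}1&(0.6R<r<r_*),\\0&(r_*<r<2R).\end{cases}
\end{equation}
If in addition $E\leq E_0+CR$, then $E\geq E_0-CR$ and
\begin{equation}\label{sharp}
\int qr\,dx+\int_{|r-R|>R/4}fr\,dx\leq CR .
\end{equation}
\end{lemma}

\emph{Proof.} Take $\rho=R/L^2$, $\Omega=\{\rho<r<RL^2\}$, $\varepsilon=CL^2$, and $\Gamma=L^3$. The integrand in Eq.~(\ref{G}) is then at most $f_0$, and $G\leq CL^3$. Each disk in $\Omega_\varepsilon$ therefore has $\int f_0\,dx\geq2\pi|d|(L-C\ln L)$. The lines $r={\rm const}$ that meet a disk form a set of radii of measure at most $2\rho$.

Choose a line $r=r_{\rm t}\in(RL^2/2,3RL^2/4)$ that meets no disk. For $r\geq r_{\rm t}$, Lemma~\ref{l:P} gives $|N|<1$, so $N=0$ unless $|A|<1/2$ somewhere on the line. Such an exceptional line has $\int f_0\,dz\geq\ell/(Cr)$. These lines therefore have total measure at most $CE/\ell\leq CL$.

Let $r_i$ be the smallest radius on the $i$th disk, and keep the disks with $2\rho\leq r_i<r_{\rm t}$. We orient their degrees $d_i$ so that $N(r)=\sum_{r_i>r}d_i$ on the lines with $4\rho<r<r_{\rm t}$ that meet no disk. This identity then holds for all $r>0$ outside a set of measure $O(\rho)$. The energy bound gives
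\begin{equation}\label{sum1}
\sum_i|d_i|r_i\leq\sigma\equiv\frac{E}{4\pi^2L}\left(1+\frac{C\ln L}{L}\right)\leq1.34R .
\end{equation}
Equation~(\ref{PN}), together with $|N|r\leq CE$ on the exceptional set, gives
\begin{equation}\label{sum2}
\sum_id_ir_i^2=R^2[1+O(1/L)].
\end{equation}
Let $r_*$ be the largest $r_i$ with $d_i\neq0$. Then $r_*\sigma\geq R^2(1-C/L)$, so $r_*\geq0.74R$. By Eq.~(\ref{sum1}), this disk has $|d_*|=1$, and the other disks have $\sum|d_i|r_i\leq\sigma-r_*\leq0.6R$. They contribute at most $(\sigma-r_*)^2$ in modulus to Eq.~(\ref{sum2}), which forces $d_*=1$. This proves Eq.~(\ref{Nstep}).

Now let $E\leq E_0+CR$. The same inequalities give $\sigma-r_*\leq CR\ln L/L$, and hence $r_*=R[1+O(1/L)]$. Define $F(t)=\int_{t<r<5R/4}f_0\,dx$. For $3R/4\leq t\leq R-C_1R/L$, with $C_1$ a large constant, we apply the ball construction again on the strip $t<r<5R/4$. This time $G\leq CL$, so we can take $\varepsilon$ and $\Gamma$ constant, with total radius $\rho'=(R-t)/20$.

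There are lines in $(t+3\rho',t+10\rho')$ and in $(1.1R,1.2R)$ that avoid both families of disks. They have $N=1$ and $N=0$, respectively. Some new disk between them therefore has nonzero degree, and Eq.~(\ref{ball}) gives $F(t)\geq2\pi\ln(R-t)-C$. Consequently,
\begin{align}
\int_{|r-R|<R/4}f_0r\,dx&=\frac{3R}4F(3R/4)+\int_{3R/4}^{5R/4}F(t)\,dt\nonumber\\
&\geq2\pi RL-CR .
\end{align}
The remaining claims follow from Eq.~(\ref{split}) and $2\pi\int fr\,dx\leq E$. \hfill$\square$

\emph{Proof of Theorem~\ref{t:1}.} We have $\int_{R/2<r<2R}f\,dx\leq CL$. We can therefore choose $r_-\in(0.62R,0.68R)$ and $r_+\in(1.4R,1.48R)$ that satisfy Eq.~(\ref{Nstep}) and
\begin{equation}
\int f(r_\pm,z)\,dz+\int_{|r-r_\pm|<1}f\,dx\leq CL/R .
\end{equation}
The bound on the line makes $|A(r_\pm,z)|$ uniformly close to 1. The Poincar\'e and trace inequalities give $|K*A-A|\leq C\sqrt{L/R}$ on the two cylinders. A unit ball centered on them meets a bounded number of sectors, and $r/\ell\leq C$ there. Hence $|K*\Xi|^2\leq C\int_{|r-r_\pm|<1}B^2dx\leq CL/R$.

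Thus $\bar\Phi$ is uniformly close to $(A,0)$ on both cylinders. The shell is admissible, and $k_\pm=N(r_\pm)$. Lemma~\ref{l:rule} completes the proof. \hfill$\square$

\subsection{Absence of crossings}
\label{s:cross}

We prove Theorem~\ref{t:2} by comparing $\Phi$ with a helical state and then examining the core on the scale of the healing length.

\emph{Minimum energy.} A transverse dilation $\bm r_\perp\to\lambda\bm r_\perp$ multiplies $P$ by $\lambda^2$ and multiplies $E$ by at most $\max(1,\lambda^2)$. Every state in $X_\ell$ with $P>0$ therefore obeys
\begin{equation}\label{dil}
E\geq E_{\min}\min(1,P/P_0).
\end{equation}
As a trial state, take $v=0$ and $u=\min(1,|x-x_0|)e^{i\varphi}$ with $x_0=(R,0)$. Here $e^{i\varphi}$ is a fixed function of $x/R$ that is smooth away from $x_0$ and equals 1 for $|x|>3R$. Near $x_0$, $\varphi$ is the polar angle about $x_0$, oriented so that $P>0$. This state has $E=E_0+O(R)$ and $P=P_0+O(R)$. Equation~(\ref{dil}) gives $E_{\min}\leq E_0+CR$, and Lemma~\ref{l:ring} gives the matching lower bound.

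From now on $\Phi$ satisfies Eq.~(\ref{H2}) with $\delta\leq1$, so Theorem~\ref{t:1} and Eq.~(\ref{sharp}) apply. Let $\Phi'$ be any state as in Lemma~\ref{l:P} whose average $\langle u'\rangle$ equals $A$ outside a strip of bounded width in $r$. That lemma gives $|P[\Phi']-P_0|\leq2R^{5/3}$, and Eq.~(\ref{dil}) gives
\begin{equation}\label{almost}
E[\Phi']\geq E_{\min}-CR^{2/3}L .
\end{equation}
This is trivially true also when $E[\Phi']>2E_0$.

\emph{Helical comparison state.} Define $\Phi_{\rm h}=(A,Be^{i\ell\theta})$. Its energy density is $f+sm_{\rm h}^2/2$. Every field satisfies
\begin{equation}\label{mbound}
m^2\leq8|v|^2+4(1-n)^2,
\end{equation}
as follows from $m^2\leq4n|v|^2$ for $n\leq2$ and from $m^2\leq n^2$ for $n>2$. Hence $m_{\rm h}^2\leq Cq$ for $r\leq3R$.

Choose $r_1\in[2R,3R-1]$ such that the energy in $r_1<r<r_1+1$ is at most $CL$. Let $\Phi_{\rm c}$ equal $\Phi_{\rm h}$ for $r<r_1$ and $\Phi$ for $r>r_1+1$, with linear interpolation in between. Then $\Phi_{\rm c}\in X_\ell$ has the same $A$ as $\Phi$.

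In the interpolation layer, set $Y=\Phi-\Phi_{\rm h}$. We have $\langle|Y|^2\rangle\leq4B^2$ and $|1-n_{\rm c}|\leq|1-n|+|1-n_{\rm h}|+|Y|^2$. The bound $|Y|^2\leq2(n+n_{\rm h})$ implies $|Y|^4\leq C[|Y|^2+(1-n)^2+(1-n_{\rm h})^2]$. Together with Eq.~(\ref{mbound}), these inequalities give $\langle e_{\rm c}\rangle\leq C\langle e\rangle$ in the layer. Using Eq.~(\ref{sharp}), we obtain
\begin{equation}\label{comp}
E[\Phi_{\rm c}]\leq E[\Phi]-2\pi\!\int_{r<r_1}\!(\langle e\rangle-f)r\,dx+CsR+CL .
\end{equation}
Equation~(\ref{almost}) now gives
\begin{equation}\label{rem}
\int_{r<2R}(\langle e\rangle-f)r\,dx\leq C(\delta+s)R+CR^{2/3}L .
\end{equation}

\emph{Limit at the core scale.} We claim that, for suitable $s_0$, $\delta$, and $c_0$,

(a) $|\bar\Phi|\geq c_0$ for $|r-R|\leq R/2$, and

(b) Eq.~(\ref{adm}) holds for $0.3R\leq|r-R|\leq R/2$.

\noindent
Suppose otherwise. Then there is a sequence of states with $s\to0$ and $\delta\to0$, and hence $R\to\infty$, together with points $(r_0,\theta_0,z_0)$, such that either $|\bar\Phi|\to0$ at these points or (b) fails at all of them.

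We use the local coordinates $x=(r-r_0,z-z_0)$ and $\vartheta=\ell(\theta-\theta_0)$. Along a subsequence, $\ell/r_0\to\kappa$ with $0<\kappa\leq2\kappa_0/3$. In these coordinates $E/r_0$ is the integral of $(r/r_0)e$ over $x$ and $0<\vartheta<2\pi$. By Eqs.~(\ref{almost}) and (\ref{comp}), no symmetric modification of $\Phi$ or $\Phi_{\rm c}$ in a fixed bounded set of $x$ can lower $E/r_0$ by more than $o(1)$.

This property gives local bounds. For a fixed smooth cutoff $0\leq\eta(x)\leq1$, replace $\Phi$ by $(1-\eta^4)\Phi$. By Young's inequality, $e$ changes by at most
\begin{equation}
-\tfrac12\eta^4(|\nabla\Phi|^2+n^2)+C_\eta\eta^2n,
\end{equation}
where $C_\eta$ depends only on $\eta$. Since $C_\eta\eta^2n\leq\eta^4n^2/4+C_\eta^2$ on the support of $\eta$, the integral of $\eta^4(|\nabla\Phi|^2+n^2)$ is bounded. The same holds for $\Phi_{\rm c}$. Along a further subsequence, both fields converge locally, weakly in $H^1$ and strongly in $L^4$.

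For a fixed symmetric test function $\zeta$, the difference $(E[\Phi+\zeta]-E[\Phi])/r_0$ is affine in $\nabla\Phi$ and at most cubic in $\Phi$, so it passes to the limit. Both limits therefore minimize
\begin{equation}\label{cell}
\int\left[|\nabla_x\Phi|^2+\kappa^2|\partial_\vartheta\Phi|^2+\tfrac12(1-|\Phi|^2)^2\right]dx\,d\vartheta
\end{equation}
with respect to symmetric perturbations of bounded support. In particular, they are smooth solutions of its Euler-Lagrange equation.

We keep the names $A$ and $B$ for their limits. Up to a constant phase of the second entry, the limit of $\Phi_{\rm c}$ is $(A,Be^{i\vartheta})$. By Eqs.~(\ref{avg}) and (\ref{rem}), the limit of $\Phi$ is
\begin{equation}
\Phi_\infty=\left(A,\;v_+(x)e^{i\vartheta}+v_-(x)e^{-i\vartheta}\right),
\end{equation}
and its density $n=|A|^2+B^2$ is independent of $\vartheta$. The functions $B$, $v_+$, and $v_-$ all solve the same linear equation,
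\begin{equation}\label{lin}
\nabla_x^2b=(\kappa^2+n-1)b .
\end{equation}
Since $B\geq0$, the strong maximum principle gives either $B\equiv0$ or $B>0$ everywhere. A similar alternative appears for vector-valued Ginzburg-Landau minimizers in Ref.~\cite{Ignat}.

\emph{The limit has no zero.} Suppose first that $B\equiv0$. Then $A$ is a local minimizer of the planar Ginzburg-Landau energy. Such a minimizer is either a constant of modulus 1 or equals $A_{\rm v}$ up to translation, phase, and conjugation~\cite{planar}. In the second case, a perturbation $(0,\epsilon b(x)e^{i\vartheta})$ with real $b$ changes Eq.~(\ref{cell}) by
\begin{equation}
2\pi\epsilon^2\int\left[|\nabla b|^2+(\kappa^2+|A_{\rm v}|^2-1)b^2\right]dx+O(\epsilon^4).
\end{equation}
Since $\kappa<\kappa_0$, this is negative for some compactly supported $b$, which contradicts minimality. Thus $A$ is constant, and $|\bar u|\to1$, $\bar v\to0$ at the chosen points.

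Suppose next that $B>0$. Write $(v_+,v_-)=B\bm\nu$ with $|\bm\nu|=1$. Taking the real scalar product of Eq.~(\ref{lin}) for this vector with $\bm\nu$, and subtracting the equation for $B$, gives $B|\nabla\bm\nu|^2=0$. Hence $\bm\nu$ is constant. Since $n$ is independent of $\vartheta$, we also have $v_+v_-^*=0$. Thus the second entry of $\Phi_\infty$ is $Be^{\pm i\vartheta}$ up to a constant phase. With $y=\vartheta/\kappa$ the length along the ring, the coarse-grained field at the chosen points satisfies
\begin{equation}
|\bar v|\to\int K(x,y)B(x)\cos(\kappa y)\,dx\,dy>0,
\end{equation}
because $|\kappa y|<1$ on the support of $K$. In neither case does $|\bar\Phi|$ tend to zero, so (a) cannot fail.

For the points in (b), Eq.~(\ref{sharp}) shows that the limit $(A,B)$ has finite energy in the whole plane. Its stress tensor is then integrable and divergence free, with trace $-2Q$, where $Q=\kappa^2B^2+(1-n)^2/2$. Testing it with the field $x$, cut off at a radius that tends to infinity, gives the Pohozaev identity $\int Q\,dx=0$. Hence $B\equiv0$, and the first case above shows that (b) cannot fail either.

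By (b), the values $k_-=1$ and $k_+=0$ of Theorem~\ref{t:1} also hold on the walls $r=R/2$ and $r=3R/2$. By (a) and Lemma~\ref{l:rule}, $W$ is an odd multiple of $\ell$. The evolution is continuous in $H^1$, so $\bar\Phi(t)$ is a homotopy along which $W$ is constant. This proves Theorem~\ref{t:2}. \hfill$\square$

\emph{States with $W=\ell$.} Take $\Phi$ with $|P-P_0|<1$ and $E<E_{\min}+\delta R/2$. After decreasing $s_0$ if necessary, Eq.~(\ref{comp}) and Lemma~\ref{l:P} show that $\Phi_{\rm c}$ satisfies Eq.~(\ref{H2}). In the shell, its fields $\bar u$ and $\bar ve^{-i\ell\theta}$ are independent of $\theta$. Equation~(\ref{W}) then gives $|W|=\ell$. The reflection $\theta\to-\theta$ reverses $W$ and preserves $E$ and $P$. The states that satisfy Eq.~(\ref{H2}) and have $W=\ell$ therefore form a nonempty open subset of $X_\ell$.

\subsection{Moving obstacle}
\label{s:obs}

It remains to reach this open set from the ground state. We show that the obstacle in Eq.~(\ref{spots}) can bring the system arbitrarily close in $H^1$ to any given state of $X_\ell$. The construction combines inverse engineering of the potential~\cite{Torrontegui} with time averaging of a scanned beam~\cite{Henderson}.

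Let the first component of the target be $1+\xi_0$. By density, we may assume that the Fourier transform of $\xi_0$ is smooth and has compact support away from the origin. We propagate it backward with the free Schr\"odinger equation and write $e^{-i\tau\nabla^2}\xi_0=a+ib$, with $a$ and $b$ real. The functions $a$, $b$, and $\nabla^{-2}a$ are bounded in every $H^k$ uniformly in $\tau$. By dispersion, they and their derivatives are $O(\tau^{-3/2})$ in the supremum norm.

Choose smooth real functions $\alpha(t)$ and $\beta(t)$ that vanish near $t=0$, with $\alpha(1)=\dot\beta(1)=0$ and $\beta(1)=-\dot\alpha(1)=1$. For $0\leq t\leq1$, set
\begin{align}
\xi&=\beta a+\alpha\nabla^2b-i(\dot\beta\nabla^{-2}a+\dot\alpha b),\\
U&=\nabla^2{\rm Re}\,\xi-\partial_t{\rm Im}\,\xi .
\end{align}
Then $U$ is real, $i\partial_t\xi=-\nabla^2\xi+U$, $\xi(0)=0$, and $\xi(1)=a+ib$.

Let $\psi$ solve $i\partial_t\psi=(-\nabla^2+U)\psi$ with $\psi(0)=1$. The difference $\psi-1-\xi$ obeys the same equation with the source $U\xi$, which is $O(\tau^{-3/2})$ in $H^2$. Since $U$ is bounded in $H^2$, Gronwall's inequality bounds this difference by $O(\tau^{-3/2})$ at $t=1$. We set $U=0$ for $1<t<T=1+\tau$. Free propagation is an isometry of $H^2$, so $\psi(T)=1+\xi_0+O(\tau^{-3/2})$. We fix $\tau$ large.

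Now let $\psi_1=\psi$, and let $\psi_2$ be its copy rotated by $\pi/\ell$. This pair solves the nonlinear equations~(\ref{GP}) exactly, with
\begin{equation}\label{Vexact}
V_1=U-(n-1)-sm
\end{equation}
and $V_2$ given by Eq.~(\ref{Vsym}). These potentials are real and piecewise continuous in time with values in $H^2$.

We next replace them by spots. Translates of a Gaussian span a dense subspace of $H^2$, because its Fourier transform has no zeros. Averaging over rotations by $2\pi/\ell$, we can approximate $V_1$ in $L^1([0,T];H^2)$ by a finite sum $\sum_{p=1}^Jc_p(t)G_p$. Here the $c_p$ are real step functions, and each $G_p$ is a polygon of $\ell$ spots as in Eq.~(\ref{spots}). Since $H^2$ is an algebra, Gronwall's inequality shows that the solution changes arbitrarily little.

Divide $[0,T]$ into short periods. In each period, apply $Jc_pG_p$ for a fraction $1/J$ of the time, for $p=1,\dots,J$ in turn. In the Duhamel formula, the resulting error is an integral of fixed continuous $H^2$-valued functions against bounded coefficients that tend weakly to zero as the period shrinks. It therefore tends to zero uniformly in time, and Gronwall's inequality again gives convergence of the solutions.

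Finally, we ramp the strength to zero during each displacement of the spots, and at $t=0$ and $T$. This can be done in an arbitrarily short total time, and it makes $V_0(t)$ and $\bm a(t)$ smooth.

\emph{Proof of Theorem~\ref{t:3}.} For (i), choose the target in the open set found at the end of Sec.~\ref{s:cross}, and apply Theorem~\ref{t:2} for $t\geq T$. Nearby initial states reach the same open set by continuous dependence.

For (ii), choose the target in the nonempty open set defined by Eq.~(\ref{H1}). Consider the $C^1$ map
\begin{equation}
(\Phi(0),\bm r,t)\mapsto\bar\Phi(\bm r,t)\in\mathbb C^2,\quad R/2<r<2R .
\end{equation}
The flow up to time $t$ is a diffeomorphism of the $H^2$ states in $X_\ell$. The $2\ell$ rotated copies of the unit ball around $\bm r$ are disjoint, so a symmetric variation of $\Phi(t)$ can change $\bar\Phi(\bm r,t)$ in any direction. The map is therefore a submersion.

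By the parametric transversality theorem~\cite{Abraham}, zero is a regular value of $(\bm r,t)\mapsto\bar\Phi$ for a residual set of initial states. Both spaces have four real dimensions, so the zeros are isolated. In a bounded time interval they also lie in a bounded range of $z$. Hence only finitely many of them have $0.6R\leq r\leq1.5R$. At all other times Theorem~\ref{t:1} gives $|W|\geq\ell$. \hfill$\square$

\section{Conclusions}
\label{s:conc}

We have shown that a moving obstacle can generate a skyrmion with an infinite lifetime in a uniform miscible BEC. For $g_{12}$ sufficiently close to $g$ and every integer $\ell\geq(g+g_{12})/(g-g_{12})$, an obstacle of $2\ell$ Gaussian spots produces the winding number $\ell$, which is then conserved with all potentials switched off. For every $0\leq g_{12}<g$ and large $\ell$, the rings cannot unlink, provided that the work is less than $4/3$ of the ring energy at the delivered impulse. These statements concern the full nonlinear GP dynamics. Both components fill space, and neither pinning nor a guide is used.

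The results have three limitations. First, the infinite lifetime requires the symmetry in Eq.~(\ref{sym}). By continuous dependence, the skyrmion of Theorem~\ref{t:2} survives for any prescribed time under sufficiently weak asymmetric noise, but we do not claim that it is stable against such noise. Second, we have not computed $\ell_0$ and $s_0$, and the proof needs large rings. The value $g_{12}=0.95g$ used in Ref.~\cite{SJS} is covered by Theorem~\ref{t:1}, but we do not know whether it is covered by Theorem~\ref{t:2}. Third, our obstacle is scanned rapidly and its strength takes both signs. We have not proved that a rigid obstacle in uniform motion delivers the required work and impulse.

The selection rule holds for every $\ell$, and already for $\ell=2$ the symmetry prevents a single ring from drifting away from the axis. It would therefore be interesting to test rigid obstacles with $\ell=2$ or 3, for example in a mixture with equal intracomponent interactions and spin-dependent optical potentials~\cite{Kim}.

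\end{document}
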